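\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The Gauss image problem for pseudo-cones:\\ boundary measures and infinite measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hn}{{\mathbb H}^{n-1}}
\newcommand{\D}{{\rm d}}
\newcommand{\hb}{\overline h}
\newcommand{\Ub}{\overline U}
\newcommand{\Vb}{\overline V}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{{\rm int}\,}
\newcommand{\conv}{{\rm conv}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Schneider solved the Gauss image problem for pseudo-cones for finite measures on two open spherical domains. We allow the prescribed measure to charge the boundary, which he left open, and prove uniqueness without restrictions on the pseudo-cones. Our main result removes the finiteness. For a smooth and strictly convex cone, every locally finite measure is a Gauss image measure of $\lambda$ if and only if $\lambda$ is infinite near each boundary point. No growth conditions are needed. For the octant in $\R^3$, the corresponding statement is false.
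\end{abstract}

\section{Introduction}\label{sec1}

Given two measures on the unit sphere $\Sn$ of $\R^n$, the Gauss image problem of B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{BLYZZ} asks for a convex body whose radial Gauss image relates one to the other. It contains Aleksandrov's problem of prescribing the integral curvature. We are concerned with its version for unbounded sets, which is due to Schneider \cite{SchG}.

Let $C\subset\R^n$, $n\ge2$, be a pointed closed convex cone with interior points, let $C^\circ=\{u:\langle u,x\rangle\le0\ \forall x\in C\}$, and put
$$\Omega_C:=\Sn\cap\inn C,\qquad \Omega_{C^\circ}:=\Sn\cap\inn C^\circ.$$
A {\em $C$-pseudo-cone} is a nonempty closed convex set $K$ with $o\notin K$ and $K+C=K\subset C$. These sets form the class $ps(C)$. For $\eta\subseteq{\rm cl}\,\Omega_C$, let ${\boldsymbol\alpha}_K(\eta)$ be the set of outer unit normal vectors of $K$ at those of its points whose directions belong to $\eta$. Let $\lambda$ be a Borel measure on $\Omega_{C^\circ}$ that {\em vanishes on small sets}, that is, on Borel sets of Hausdorff dimension at most $n-2$. Then
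$$\lambda(K,\eta):=\lambda({\boldsymbol\alpha}_K(\eta)\cap\Omega_{C^\circ})$$
defines a Borel measure on ${\rm cl}\,\Omega_C$, the {\em Gauss image measure}. It is concentrated on $\Omega_C$ if $K$ is {\em internal}, which means that no vector of $\Omega_{C^\circ}$ is a normal vector at a point of $K\cap\partial C$.

By the main theorem of \cite{SchG}, if $\lambda$ is finite and non-zero, then every measure $\mu$ on $\Omega_C$ with the same total mass is of the form $\lambda(K,\cdot)$. For spherical Lebesgue measure $\lambda$ and compactly supported $\mu$, such a result had been obtained by Li, Ye and Zhu \cite{LYZ}. Following work of Oliker \cite{Oli} and Bertrand \cite{Ber23} on convex bodies, Schneider then interpreted his theorem as an optimal transport \cite{SchA} and reproved it by Kantorovich duality \cite{SchB}. In these papers, both measures are finite. The case of a measure $\mu$ on ${\rm cl}\,\Omega_C$ is left open in \cite{SchG} and \cite{SchB}, and uniqueness is proved in \cite{SchG} only among pseudo-cones all of whose normal vectors lie in $\Omega_{C^\circ}$. We first remove the last two restrictions.

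\begin{theorem}\label{T1}
Let $\lambda$ be a non-zero finite Borel measure on $\Omega_{C^\circ}$ that vanishes on small sets, and let $\mu$ be a Borel measure on ${\rm cl}\,\Omega_C$. There is $K\in ps(C)$ with $\lambda(K,\cdot)=\mu$ if and only if $\mu({\rm cl}\,\Omega_C)=\lambda(\Omega_{C^\circ})$. If $\lambda$ is positive on nonempty open sets, then $K$ is unique in $ps(C)$ up to a dilatation.
\end{theorem}

The proof is short, but the admission of boundary measures is an essential tool for our main subject, the case of infinite measures. A locally finite Borel measure on $\Omega_{C^\circ}$ or $\Omega_C$ will be called {\em boundary-infinite} if it has infinite mass in every neighbourhood of every boundary point of its domain. The cone $C$ is {\em smooth and strictly convex} if each boundary ray of $C$ is orthogonal to exactly one boundary ray of $C^\circ$, and conversely.

\begin{theorem}\label{T2}
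Let $n\ge3$, and let $C$ be smooth and strictly convex. Let $\lambda$ be a locally finite Borel measure on $\Omega_{C^\circ}$ that vanishes on small sets.

{\rm (a)} The equation $\lambda(K,\cdot)=\mu$ on $\Omega_C$ has a solution $K\in ps(C)$ for every locally finite Borel measure $\mu$ on $\Omega_C$ if and only if $\lambda$ is boundary-infinite.

{\rm (b)} Let $\lambda$ be boundary-infinite, and let $\mu$ be a locally finite Borel measure on $\Omega_C$. There is an internal $C$-pseudo-cone $K$ with $\lambda(K,\cdot)=\mu$ if and only if $\mu$ is boundary-infinite.

In both existence statements there are uncountably many solutions, no two of them dilates of each other, whose normal vectors at points of $\inn C$ all belong to $\Omega_{C^\circ}$.
\end{theorem}

Thus in (b) the equality of the total masses is replaced by the condition that both measures are infinite near each boundary point. Their growth may be irregular and unrelated.

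For a circular cone, both domains can be identified with the hyperbolic space $\Hn$. If $\lambda$ is the hyperbolic volume, then $\lambda(K,\cdot)$ is the Gauss curvature measure of $K$ in Minkowski spacetime. Aleksandrov's problem for this measure was solved by Bertrand \cite{Ber14} for data invariant under a cocompact group. By Theorem \ref{T2}, {\em every} locally finite measure on $\Hn$, $n\ge3$, is such a curvature measure. It belongs to an internal pseudo-cone if and only if it is infinite on each hyperbolic halfspace.

Theorem \ref{T1} holds for all cones, and one might expect the same of Theorem \ref{T2}. This is not the case.

\begin{theorem}\label{T3}
Let $C=[0,\infty)^3$. There are boundary-infinite measures $\lambda$ on $\Omega_{C^\circ}$ and $\mu$ on $\Omega_C$, with $\lambda$ absolutely continuous, such that no $K\in ps(C)$ satisfies $\lambda(K,\cdot)=\mu$ on $\Omega_C$.
\end{theorem}

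We do not determine all cones for which Theorem \ref{T2} holds. Nor do we describe the attainable measures $\mu$ when $\lambda$ is infinite near only a part of the boundary. An example in Section \ref{sec7} shows that solvability is then not decided by the total masses and the boundary points near which the measures are infinite.

The difficulty with infinite measures is that, in a limit of solutions of finite problems, mass may be lost to the boundary. We therefore work with weak solutions, for which the boundaries serve as reservoirs. Transport plans of this kind were introduced by Figalli and Gigli \cite{FG}. For the quadratic cost and measures that are infinite near a single point, the loss of mass is studied by Reber, Sabourin, Segers and de Valk \cite{RSSV}. Our main step is Lemma \ref{L6}. It approximates weak solutions of a special type by weak solutions of the copolar type that lose nothing over a given compact set. Baire's theorem then gives solutions without loss.

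After preparations in Section \ref{sec2}, Theorem \ref{T1} is proved in Section \ref{sec3}. Sections \ref{sec4}--\ref{sec6} give the existence statements of Theorem \ref{T2}, and Section \ref{sec7} contains the negative results.

\section{Fundamentals about pseudo-cones}\label{sec2}

We abbreviate $U:=\Omega_{C^\circ}$ and $V:=\Omega_C$. Closures $\Ub,\Vb$, boundaries and interiors of spherical sets refer to $\Sn$, and $\sigma$ is spherical Lebesgue measure on $V$. We write $[u,x]:=-\langle u,x\rangle$. This is positive on the locally compact space
$$Z:=(U\times\Vb)\cup(\Ub\times V),$$
and there we put $c(u,v):=\log[u,v]$. Further, $H(u,t):=\{x:[u,x]\ge t\}$.

For the following facts we refer to \cite{SchP,SchG,XLL}. For $K\in ps(C)$, $u\in C^\circ$ and $v\in C$ let
$$\hb_K(u):=\inf_{x\in K}[u,x],\qquad \rho_K(v):=\inf\{r>0:rv\in K\}\in(0,\infty],$$
and let $r_K(v):=\rho_K(v)v$ if $\rho_K(v)<\infty$. The copolar set $K^*:=\{u:[u,x]\ge1\ \forall x\in K\}$ belongs to $ps(C^\circ)$, and $K^{**}=K$. Hence $1/\rho_K=\hb_{K^*}$. This function is concave, homogeneous of degree one and upper semicontinuous on $C$, and positive on $\inn C$. Conversely, each positive concave function on $\inn C$ that is homogeneous of degree one equals $1/\rho_K$ for a unique $K\in ps(C)$.

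Convergence in $ps(C)$ is the usual local convergence of closed convex sets. It is equivalent to locally uniform convergence of the functions $\log\rho_K$ on $V$. These functions form a closed set in the Fr\'echet space of continuous functions on $V$, so $ps(C)$ is completely metrizable. Copolarity is continuous. A sequence in $ps(C)$ whose distances from $o$ lie between two positive constants has a convergent subsequence.

We have
\begin{equation}\label{1}
\hb_K(u)\le\rho_K(v)[u,v]\qquad\mbox{for }(u,v)\in Z.
\end{equation}
Let $\Gamma_K\subset Z$ be the set where equality holds. Thus $(u,v)\in\Gamma_K$ means that $u$ is a normal vector of $K$ at a point of direction $v$, which is then $r_K(v)$. We say that $u$ is a normal vector {\em over} $v$. Dilatations do not change $\Gamma_K$, and $(u,v)\in\Gamma_K$ is equivalent to $(v,u)\in\Gamma_{K^*}$.

Vectors $a\in\partial U$, and halfspaces $H(a,t)$ with $a\in\partial U$ and $t>0$, are called {\em null}. We often use the following remark.

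\medskip
\noindent(N) {\em If $x\in K$ and $z\in C\setminus\{o\}$, then each normal vector of $K$ at $x+z$ is orthogonal to $z$ and hence null.}
\medskip

For a Borel measure $\pi$ on $Z$, we define measures on $U$ and $V$ by
$$\pi_U(\omega):=\pi(\omega\times\Vb),\qquad\pi_V(\eta):=\pi(\Ub\times\eta).$$
For compact $\omega\subset U$ and $\eta\subset V$, the set $(\omega\times\Vb)\cup(\Ub\times\eta)$ is compact, and every compact subset of $Z$ lies in such a set. Therefore $\pi_U,\pi_V$ depend continuously on $\pi$ under vague convergence, and local bounds for them give local bounds for $\pi$.

\begin{lemma}\label{L1}
Let $K_j\to K$, $(u_j,v_j)\in\Gamma_{K_j}$ and $(u_j,v_j)\to(u,v)$, where $[u,v]>0$. Then $\rho_K(v)<\infty$, and $u$ is a normal vector of $K$ at $r_K(v)$. In particular, $\Gamma_K$ is closed in $Z$, and a vague limit on $Z$ of measures concentrated on $\Gamma_{K_j}$ is concentrated on $\Gamma_K$.
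\end{lemma}

\begin{proof}
The points $r_{K_j}(v_j)=\hb_{K_j}(u_j)v_j/[u_j,v_j]$ are bounded. Any accumulation point belongs to $K$, has direction $v$, and minimizes $[u,\cdot]$ on $K$. The last assertion follows since each point in the support of the limit measure is a limit of points of the sets $\Gamma_{K_j}$.
\end{proof}

Several times we have to select a point from each of the nonempty compact sections of a closed set of pairs. Taking the lexicographically smallest point gives a Borel map, and this will be done without further mention.

The vectors $u\in U$ that are normal vectors at more than one point of $K$ are those at which $\hb_K$ is not differentiable. They form a Borel set of Hausdorff dimension at most $n-2$ (see \cite[Sect.~2]{SchG}). For every other $u\in U$ there is a unique $\alpha_K^*(u)\in\Vb$ with $(u,\alpha_K^*(u))\in\Gamma_K$. If $\lambda$ vanishes on small sets, then $\lambda(K,\cdot)$ is the image of $\lambda$ under $\alpha_K^*$. Hence every measure $\pi$ on $\Gamma_K$ with $\pi_U=\lambda$ satisfies
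\begin{equation}\label{2}
\lambda(K,\eta)=\pi(U\times\eta)\qquad\mbox{for Borel sets }\eta\subseteq\Vb.
\end{equation}

Finally, we need Kantorovich duality in the following form (see \cite[Thm.~5.10]{Vil}). Let two Borel measures of the same finite positive mass be given on compact metric spaces $X,Y$, and let $c:X\times Y\to\R$ be continuous. Then there are continuous functions $\varphi,\psi$ with $\varphi(x)+\psi(y)\le c(x,y)$, and a measure on $X\times Y$ with the given marginals that is concentrated on the set where equality holds.

\section{Finite measures}\label{sec3}

The measures in the next lemma need not vanish on small sets. The existence proof follows \cite{SchB}, except that we truncate $\lambda$ instead of $\mu$.

\begin{lemma}\label{L2}
Let $\lambda$ on $U$ and $\mu$ on $\Vb$ be Borel measures of the same finite positive mass. There are $K\in ps(C)$ and a measure on $\Gamma_K\cap(U\times\Vb)$ with marginals $\lambda$ and $\mu$. If $\lambda$ is positive on nonempty open sets, then $K$ is unique up to a dilatation.
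\end{lemma}

\begin{proof}
If $\lambda$ is concentrated on a compact set $\omega\subset U$, we apply Kantorovich duality to $c$ on $\omega\times\Vb$ and put $K:=C\cap\bigcap_{u\in\omega}H(u,e^{\varphi(u)})$. This pseudo-cone contains all points $e^{-\psi(v)}v$, so $\varphi(u)+\psi(v)=c(u,v)$ implies $(u,v)\in\Gamma_K$.

In general, we restrict $\lambda$ to an exhausting sequence of compact sets and renormalize. We obtain pseudo-cones $K_j$, which we may take at distance $1$ from $o$, and measures $\pi_j$. Along a subsequence, $K_j\to K$, and $\pi_j\to\pi$ weakly on $\Ub\times\Vb$. The marginals of $\pi$ are $\lambda$ and $\mu$. Thus $\pi$ is concentrated on $U\times\Vb$ and, by Lemma \ref{L1}, on $\Gamma_K$.

Suppose that $(K,\pi)$ and $(L,\pi')$ both have the stated property. Put $F:=\log(\hb_K/\hb_L)$ on $U$ and $G:=\log(\rho_K/\rho_L)$; both radial functions are finite $\mu$-almost everywhere. By (\ref{1}), $F(u)\ge G(v)$ holds $\pi$-almost everywhere, and $F(u)\le G(v)$ holds $\pi'$-almost everywhere. Hence
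$$\int\arctan F\,\D\lambda=\int\arctan G\,\D\mu,$$
and so $F(u)=G(v)$ for $\pi$-almost all $(u,v)$. This means that $\pi$ is concentrated on $\Gamma_K\cap\Gamma_L$. The set of $u\in U$ for which $(u,v)\in\Gamma_K\cap\Gamma_L$ for some $v$ is closed in $U$ and has full measure. If $\lambda$ is positive on nonempty open sets, it equals $U$. Wherever both support functions are differentiable, we then have
$$\nabla\log\hb_K(u)=v/\langle u,v\rangle=\nabla\log\hb_L(u).$$
Since $F$ is locally Lipschitz, it is constant.
\end{proof}

\noindent{\em Proof of Theorem \ref{T1}.} The condition is necessary since $\lambda(K,\cdot)$ is an image measure of $\lambda$. It is sufficient by Lemma \ref{L2} and (\ref{2}). If $\lambda(K,\cdot)=\mu$, then the image of $\lambda$ under $u\mapsto(u,\alpha_K^*(u))$ is a measure as in Lemma \ref{L2}, and this gives the uniqueness. \hfill$\Box$

\section{Weak solutions}\label{sec4}

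In this section and the next, $\lambda$ and $\mu$ are arbitrary locally finite Borel measures on $U$ and $V$, respectively.

\begin{definition}
A pseudo-cone $K\in ps(C)$ is a {\em weak solution} for $(\lambda,\mu)$ if there is a measure $\pi$ on $\Gamma_K$ with $\pi_U=\lambda$ and $\pi_V=\mu$. It is a {\em subsolution} if there is one with $\pi_U\le\lambda$, $\pi_V=\mu$, and a {\em supersolution} if there is one with $\pi_U=\lambda$, $\pi_V\le\mu$. In each case, $\pi$ is called a {\em plan} for $K$.
\end{definition}

By Lemma \ref{L1}, limits of weak solutions are weak solutions. Moreover, $K$ is a weak solution for $(\lambda,\mu)$ if and only if $K^*$ is one for $(\mu,\lambda)$. A plan may charge $\partial U\times V$ and $U\times\partial V$. For example, if $p\in\partial C\setminus\{o\}$, then $p+C$ is a weak solution for every pair of measures: each $u\in U$ is a normal vector at $p$, and by (N) there is a null normal vector over each $v\in V$.

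\begin{lemma}\label{L3}
The intersection of two subsolutions $M_1,M_2$ is a subsolution.
\end{lemma}

\begin{proof}
Restrict a plan for $M_1$ to the pairs with $\rho_{M_1}(v)\ge\rho_{M_2}(v)$, $v\in V$, and a plan for $M_2$ to those with $\rho_{M_1}(v)<\rho_{M_2}(v)$, $v\in V$. Their sum $\pi$ is concentrated on $\Gamma_{M_1\cap M_2}$, and $\pi_V=\mu$. By (\ref{1}), we have $\hb_{M_1}(u)\ge\hb_{M_2}(u)$ on the first part and $\hb_{M_1}(u)<\hb_{M_2}(u)$ on the second. Hence $\pi_U\le\lambda$.
\end{proof}

The next lemma takes the place of Perron's method. Its proof uses the lattice operations on dual solutions known from the assignment problem \cite{SS}.

\begin{lemma}\label{L4}
Let $L$ be a supersolution and $M$ a subsolution with $L\subseteq M$. Then there is a weak solution $K$ with $L\subseteq K\subseteq M$.
\end{lemma}

\begin{proof}
Write $\varphi_L:=\log\hb_L$ and $\psi_L:=-\log\rho_L$, and similarly for $M$. Let $\omega\subset U$ and $\eta\subset V$ be nonempty and compact. For $u\in\omega$ and $v\in\eta$ define
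$$p(u):=\min_{w\in\Vb\setminus\inn\eta}\{c(u,w)-\psi_L(w)\},\qquad q(v):=\min_{w\in\Ub\setminus\inn\omega}\{c(w,v)-\varphi_M(w)\}.$$
The minima are attained by semicontinuity. The functions $p,q$ are finite and continuous, and $p\ge\varphi_L\ge\varphi_M$, $q\ge\psi_M\ge\psi_L$. Call a pair of continuous functions $\varphi$ on $\omega$ and $\psi$ on $\eta$ {\em admissible} if
$$\varphi(u)+\psi(v)\le c(u,v),\qquad\varphi\le p,\qquad\psi\le q,$$
and put $J(\varphi,\psi):=\int_\omega\varphi\,\D\lambda+\int_\eta\psi\,\D\mu$.

Add to $(\omega,\lambda|_\omega)$ an isolated point $*$ of mass $\mu(\eta)+1$, and to $(\eta,\mu|_\eta)$ an isolated point $*$ of mass $\lambda(\omega)+1$. Extend the cost by $c(u,*):=p(u)$, $c(*,v):=q(v)$, $c(*,*):=0$. Kantorovich duality yields a measure $\tau$ and functions $\varphi,\psi$. Since $\tau$ charges $(*,*)$, we may assume that $\varphi(*)=\psi(*)=0$. Then $(\varphi,\psi)$ is admissible and maximizes $J$, with value $\int c\,\D\tau$. Every admissible maximizer, extended by zero at $*$, satisfies $\varphi+\psi=c$ almost everywhere with respect to $\tau$.

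The pair $(\max\{\varphi,\varphi_M\},\min\{\psi,\psi_M\})$ is admissible. To see that it is again a maximizer, let $(u,v)\in\Gamma_M$ with $v\in\eta$. If $u\notin\omega$, then $\psi(v)\le q(v)\le\psi_M(v)$. If $u\in\omega$, then $\psi(v)-\psi_M(v)\le\varphi_M(u)-\varphi(u)$. Integration with a plan for $M$ gives
$$\int_\eta(\psi-\psi_M)^+\,\D\mu\le\int_\omega(\varphi_M-\varphi)^+\,\D\lambda,$$
as required. By the symmetric argument with a plan for $L$, we may next pass to $(\min\{\varphi,\varphi_L\},\max\{\psi,\psi_L\})$. Thus there is a maximizer with $\varphi_M\le\varphi\le\varphi_L$ and $\psi_L\le\psi\le\psi_M$. With it we define
$$K:=M\cap\bigcap_{u\in\omega}H(u,e^{\varphi(u)}).$$
Then $L\subseteq K\subseteq M$, and $e^{-\psi(v)}v\in K$ for $v\in\eta$. There are three kinds of pairs to consider.
\begin{itemize}
\item If $\varphi(u)+\psi(v)=c(u,v)$, then $(u,v)\in\Gamma_K$.
\item If $\varphi(u)=p(u)$ and $w$ attains the minimum defining $p(u)$, then the point $r_L(w)\in K$ satisfies $[u,r_L(w)]=e^{\varphi(u)}$, so $(u,w)\in\Gamma_K$.
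\item If $\psi(v)=q(v)$ and $w$ attains the minimum defining $q(v)$, then $[w,e^{-\psi(v)}v]=\hb_M(w)$, so $(w,v)\in\Gamma_K$.
\end{itemize}
Discarding $(*,*)$ and replacing $*$ elsewhere by such points $w$, we obtain from $\tau$ a measure $\pi$ on $\Gamma_K$ with $\pi_U=\lambda$ on $\inn\omega$ and $\pi_V=\mu$ on $\inn\eta$. Now let $\inn\omega$ and $\inn\eta$ exhaust $U$ and $V$, select convergent subsequences, and use Lemma \ref{L1}.
\end{proof}

\section{Approximation lemmas}\label{sec5}

The uniqueness for boundary measures enters in the following lemma.

\begin{lemma}\label{L5}
Let $\lambda$ be boundary-infinite, and let $\nu$ be a finite Borel measure on $V$. Suppose that $D\in ps(C)$ has a null normal vector over each $v\in V$. Then $D$ is a limit of subsolutions $Q_j$ for $(\lambda,\nu)$ which have, over each $v\in V$, a normal vector in $U$.
\end{lemma}

\begin{proof}
Let $\nu':=\nu+\sigma$. Select a null normal vector of $D$ over each $v$, and let $\kappa$ be the image of $\nu'$ under this selection; it is a measure on $\partial U$. There are compactly supported measures $\lambda_j\le\lambda$ of mass $\nu'(V)$ that converge weakly on $\Ub$ to $\kappa$. Indeed, we may approximate $\kappa$ by finitely many atoms on $\partial U$, choose near them disjoint compact subsets of $U$ of sufficiently large $\lambda$-measure, and take suitable fractions of $\lambda$ on these sets.

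Lemma \ref{L2} gives pseudo-cones $Q_j$, at the same distance from $o$ as $D$, and measures $\pi_j$ on $\Gamma_{Q_j}$ with marginals $\lambda_j,\nu'$. Multiplying $\pi_j$ by the density $\D\nu/\D\nu'$, we see that $Q_j$ is a subsolution for $(\lambda,\nu)$. The set of $v\in V$ over which $Q_j$ has a normal vector in the support of $\lambda_j$ is closed in $V$ and has full $\nu'$-measure, hence it equals $V$.

Along a subsequence, $Q_j\to Q$, and $\pi_j\to\pi$ weakly on $\Ub\times\Vb$. The measure $\pi$ has marginals $\kappa,\nu'$, so it is concentrated on $\Ub\times V$ and hence on $\Gamma_Q$. By construction, $\Gamma_D$ also carries a measure with these marginals. The uniqueness in Lemma \ref{L2}, applied to the cone $C^\circ$, shows that $Q^*$ is a dilate of $D^*$. Hence $Q=D$.
\end{proof}

From now on, until the proof of Theorem \ref{T2} is complete, we assume that $n\ge3$ and that $C$ is smooth and strictly convex. Then so is $C^\circ$. For $a\in\partial U$ we denote by $a^\perp$ the unique vector of $\partial V$ orthogonal to $a$, and $b\mapsto b^\perp$ is the inverse map. Both maps are continuous. Since $n\ge 3$, the sets $\partial U,\partial V$ have no isolated points.

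\begin{definition}
A pseudo-cone $K\in ps(C)$ is {\em anchored} if there is a nonempty finite set $P\subset K\cap\partial C$ such that $\hb_K(a)=\min_{p\in P}[a,p]$ for all $a\in\partial U$.
\end{definition}

In this case, let $v\in V$ lie outside the positive hull ${\rm pos}\,P$. By (N), a supporting halfspace of $\conv P+C$ over $v$ is null. It contains $K$, and $K$ contains $\conv P+C$. Therefore,
\begin{equation}\label{3}
K\mbox{ has a null normal vector over each }v\in V\setminus{\rm pos}\,P.
\end{equation}
Since $\hb_{K^*}=1/\rho_K$, the copolar set of $K\in ps(C)$ is anchored if and only if there are null halfspaces $H_1,\dots,H_N$, $N\ge1$, with
\begin{equation}\label{4}
E\cap\partial C\subseteq K\subseteq E,\qquad\mbox{where }E:=C\cap H_1\cap\dots\cap H_N.
\end{equation}

\begin{lemma}\label{L6}
Let $K$ be an anchored weak solution, let $\eta\subset V$ be compact, and let $\eps>0$. There is a weak solution $K'$ with anchored copolar set such that
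$$e^{-4\eps}\rho_K\le\rho_{K'}\le\rho_K\quad\mbox{on }\eta.$$
If $\lambda$ is boundary-infinite, then $K'$ can be chosen without null normal vectors over $\eta$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is a nonempty spherical polytope and that the points of $P$ lie on different rays. Put
$$D:=C\cap\bigcap_{a\in\partial U}H(a,\hb_K(a)).$$
Since $\hb_K$ is continuous on $\partial U$ and has only finitely many zeros there, $D$ is a pseudo-cone containing $K$, and it has a null normal vector over each $v\in V$.

\medskip
{\em Step 1: a larger compact set $\eta'$.} The polyhedral cone $W:={\rm pos}(\eta\cup P)$ meets $\partial C$ only in the rays through $P$, by strict convexity. For $p\in P$, choose $a_p\in\partial U$ different from the normal vector of $C$ at $p$, but so close to it that the null halfspace $H_p:=H(a_p,[a_p,p])$ contains $P$ and $e^{-3\eps}r_D(\eta)$. Then $D\subseteq H_p$.

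Since $W$ is polyhedral, for each $s\in(0,1)$ all $x\in W$ sufficiently close to $p$ satisfy $x-sp\in W$, and hence $x/s\in K$. Thus $\limsup\rho_K(v)\le\|p\|$ as $v\to p/\|p\|$ within $W\cap V$. Consequently, there is a compact set $\eta'\subset V$ with $\eta\subset\inn\eta'$ such that
\begin{equation}\label{5}
\mbox{for each $v\in W\cap\partial\eta'$ there is $p\in P$ with }e^{-\eps}r_K(v)\notin H_p.
\end{equation}
On $V\setminus W$ we have $\rho_K=\rho_D$, by (\ref{3}). Together with (\ref{5}), this gives
\begin{equation}\label{6}
e^{-\eps}\rho_K\le\rho_D\quad\mbox{on }\partial\eta'.
\end{equation}

{\em Step 2: cutting by null halfspaces.} We construct a subsolution $Q$ for $(\lambda,\mu|_{\eta'})$ with
\begin{equation}\label{7}
e^{-3\eps}\rho_D\le\rho_Q\le e^{-\eps}\rho_D\quad\mbox{on }\eta',
\end{equation}
and null halfspaces $H_i=H(a_i,t_i)\supset P$, $i=1,\dots,N$, such that $E:=C\cap\bigcap_iH_i$ satisfies
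\begin{equation}\label{8}
\rho_E>\rho_Q\quad\mbox{on }\partial\eta'.
\end{equation}
If $\lambda$ is boundary-infinite, we achieve in addition that
\begin{equation}\label{9}
r_Q(\eta)\subset\inn H_i\quad\mbox{for all }i.
\end{equation}

If (\ref{9}) is not required, we take $Q:=e^{-2\eps}D$, with a plan concentrated on $\partial U\times V$. By compactness, finitely many null supporting halfspaces of $D$ give (\ref{8}).

Now let $\lambda$ be boundary-infinite. We apply Lemma \ref{L5} to $e^{-2\eps}D$ and $\mu|_{\eta'}$, and take $Q=Q_j$ with large $j$. Then (\ref{7}) holds. Each supporting halfspace of $e^{-2\eps}D$ over $\eta'$ contains $P$ in its interior. By Lemma \ref{L1} and compactness, we may therefore assume that each supporting halfspace of $Q$ over $\eta'$ contains $P$, and hence contains
$$X:=\conv(r_Q(\eta)\cup P)\subset W.$$

We claim that for each $v\in\partial\eta'$ some null halfspace contains $X$ but not $r_Q(v)$. If $v\in W$, the halfspace $H_p$ from (\ref{5}) has this property, by (\ref{7}) and $\rho_D\le\rho_K$. If $v\notin W$, then $r_{X+C}(v)=x+z$ with $x\in X$ and $z\in C\setminus\{o\}$. Let $u\in U$ be a normal vector of $Q$ over $v$. Then
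$$[u,x+z]>[u,x]\ge[u,r_Q(v)],$$
so $\rho_{X+C}(v)>\rho_Q(v)$. A supporting halfspace of $X+C$ at $x+z$ is null by (N), and it does not contain $r_Q(v)$. This proves the claim. Finitely many of these halfspaces suffice for (\ref{8}), and decreasing the numbers $t_i$ slightly we obtain (\ref{9}).

In both cases we may assume that the $a_i$ are distinct. From $P\subset H_i$ it follows that $K\subseteq D\subseteq E$.

\medskip
{\em Step 3: the weak solution.} By Lemma \ref{L3}, $R:=Q\cap e^{-4\eps}K$ is a subsolution for $(\lambda,\mu|_{\eta'})$. By (\ref{6})--(\ref{8}), $\rho_R<\rho_E$ in a neighbourhood of $\partial\eta'$. Therefore
$$\rho_M:=\max\{\rho_R,\rho_E\}\ \mbox{ on }\eta',\qquad\rho_M:=\rho_E\ \mbox{ on }V\setminus\eta'$$
defines a pseudo-cone $M\subseteq E$, because the homogeneous extension of $1/\rho_M$ is locally concave and hence concave. Over the open set $\{v\in V:\rho_M(v)>\rho_E(v)\}\subset\inn\eta'$, the sets $M$ and $R$ have the same normal vectors, and there we use the plan for $R$. Over each remaining $v\in V$, one of the $a_i$ is a normal vector of $M$, and we pair $v$ with it. This shows that $M$ is a subsolution for $(\lambda,\mu)$.

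We have $K\subseteq M$, by (\ref{7}) and $K\subseteq D\subseteq E$. Since $\rho_M=\rho_E$ on $V\setminus\eta'$ and $M$ is closed, $M$ also contains $F:=E\cap\partial C$. Thus $L:={\rm cl}\,\conv(K\cup F)$ is a $C$-pseudo-cone contained in $M$. It is a supersolution. Indeed, for the vectors $u\in U$ with $\hb_L(u)=\hb_K(u)$ we keep the plan for $K$. Each other $u\in U$ is a normal vector of $L$ at a point of $F$, and we pair it with a corresponding vector of $\partial V$.

Lemma \ref{L4} gives a weak solution $K'$ with $L\subseteq K'\subseteq M$. It satisfies the asserted inequalities on $\eta$. Since $F\subseteq K'\subseteq E$, its copolar set is anchored, by (\ref{4}).

\medskip
{\em Step 4: absence of null normal vectors.} Assume (\ref{9}), and suppose that $a\in\partial U$ is a normal vector of $K'$ at $x=r_{K'}(v)$, where $v\in\eta$. Then
$$0<[a,x]\le\inf_{y\in F}[a,y].$$
If $a\notin\{a_1,\dots,a_N\}$, then $[a_i,a^\perp]>0$ for all $i$. So $F$ contains a multiple of $a^\perp$, and the infimum is zero, which is impossible. Hence $a=a_i$ for some $i$. Choose $b_k\in\partial V\setminus\{a_i^\perp\}$ with $b_k\to a_i^\perp$, and put $y_k:=t_ib_k/[a_i,b_k]$. Then $[a_i,y_k]=t_i$, and $[a_j,y_k]\to\infty$ for $j\ne i$. Thus $y_k\in F$ for large $k$, and $[a_i,x]\le t_i$. Since $\rho_{K'}(v)\ge\rho_Q(v)$, this contradicts (\ref{9}).
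\end{proof}

\section{Proof of existence}\label{sec6}

Let $\lambda$ be as in Theorem \ref{T2} and boundary-infinite, and let $\mu$ be locally finite. Let ${\mathcal S}$ be the closure in $ps(C)$ of the set of anchored weak solutions. It is completely metrizable and consists of weak solutions. It is nonempty, since it contains $p+C$ for $p\in\partial C\setminus\{o\}$. We apply the first part of Lemma \ref{L6} to $(C,\lambda,\mu)$ and to $(C^\circ,\mu,\lambda)$. This shows that ${\mathcal S}$ is also the closure of the set of weak solutions with anchored copolar set.

For compact $\eta\subset V$, the set
$$\{K\in{\mathcal S}:\Gamma_K\cap(\partial U\times\eta)=\emptyset\}$$
is open in ${\mathcal S}$ by Lemma \ref{L1}, and dense by the second part of Lemma \ref{L6}. By Baire's theorem, the $K\in{\mathcal S}$ without null normal vectors over $V$ form a dense $G_\delta$ set. If $K$ belongs to this set and $\pi$ is a plan for the weak solution $K$, then (\ref{2}) gives
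$$\lambda(K,\eta)=\pi(U\times\eta)=\pi(\Ub\times\eta)=\mu(\eta)$$
for all Borel sets $\eta\subseteq V$. This proves the existence in (a).

If $\mu$ is boundary-infinite as well, the second part of Lemma \ref{L6} applies also to $(C^\circ,\mu,\lambda)$. Hence the $K\in{\mathcal S}$ with $\Gamma_K\cap(U\times\partial V)=\emptyset$, that is, the internal ones, form a dense $G_\delta$ set, too. Intersecting the two sets, we obtain the existence in (b).

The dilates of any solution found in this way form a closed set which, by (\ref{3}), contains no anchored pseudo-cone. This set is therefore nowhere dense in ${\mathcal S}$. Countably many such sets cannot cover a dense $G_\delta$ set, and the last assertion of Theorem \ref{T2} follows. \hfill$\Box$

\section{Non-existence results}\label{sec7}

We first complete the proof of Theorem \ref{T2}.

\medskip
\noindent{\em Necessity in {\rm (b)}.} Let $K$ be internal with $\lambda(K,\cdot)=\mu$, and suppose that $\mu(O\cap V)<\infty$ for an open neighbourhood $O$ of some $b\in\partial V$. For compact $\eta\subset V$, the set of $u$ with $\alpha_K^*(u)\in O\cup\eta$ has finite $\lambda$-measure. Since $\lambda$ is infinite near $b^\perp$, there are $(u_k,v_k)\in\Gamma_K$ with $u_k\to b^\perp$ and $v_k\to v\in\partial V\setminus O$. By Lemma \ref{L1}, $b^\perp$ is a normal vector of $K$ at $r_K(v)\in\partial C$. So is $v^\perp$, and hence so is the normalization of $b^\perp+v^\perp\in\inn C^\circ$. Thus $K$ is not internal, a contradiction. \hfill$\Box$

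\medskip
\noindent{\em Necessity in {\rm (a)}.} Suppose that $\lambda(O\cap U)<\infty$ for an open neighbourhood $O$ of some $a_0\in\partial U$. Let $\mu$ be boundary-infinite with a positive density, for example $1/{\rm dist}(\cdot,\partial V)$, and assume that $\lambda(K,\cdot)=\mu$ on $V$. Let $N$ be the Borel set of those $v\in V$ over which all normal vectors of $K$ are null. Then $\mu(N)=0$. We obtain a contradiction by showing that $\sigma(N)>0$.

Put $S:=\partial U\setminus O$, and let $\beta$ be a compact neighbourhood of $a_0^\perp$ in $\partial V$ with $b^\perp\in O$ for all $b\in\beta$. Let $b\in\beta$. Since $\mu$ is infinite near $b$, there are, as above, $(u_k,v_k)\in\Gamma_K$ such that $v_k\to b$ and $u_k$ converges to a point of $S$. By Lemma \ref{L1},
\begin{equation}\label{10}
\rho_K(b)=\max_{a\in S}\frac{\hb_K(a)}{[a,b]}.
\end{equation}
If $a$ attains this maximum, then it is a normal vector at all points $r_K(b)+ta^\perp$, $t>0$. By (N), the open spherical arc $(b,a^\perp)$ lies in $N$.

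To estimate the measure of the union of these arcs, we use an approximation by finitely many cones, a device familiar from the study of transport rays (compare \cite{Car}). Choose increasing finite sets $S_k\subseteq S$ such that $\hb_K$ is not identically zero on $S_1$ and its graph over $\bigcup_kS_k$ is dense in its graph over $S$. For $a\in S_k$, let $\beta_{k,a}$ be the set of $b\in\beta$ for which $a$ maximizes $\hb_K(\cdot)/[\cdot,b]$ on $S_k$. Let $N_{k,a}$ be the union of the arcs $(b,a^\perp)$ with $b\in\beta_{k,a}$. Adding $ta^\perp$, $t>0$, to $b$ leaves $[a,b]$ unchanged and increases $[a',b]$ for $a'\ne a$. Hence $a$ is the only maximizer at the points of $N_{k,a}$, and for fixed $k$ these sets are disjoint.

Under central projection to a bounded cross-section of $C$, the set $N_{k,a}$ becomes a cone over $\beta_{k,a}$ with apex $a^\perp$. The distance of the apex from the tangent planes at points of $\beta$ has a positive lower bound, since $[b^\perp,a^\perp]>0$ on $\beta\times S$. Thus $\sigma(N_{k,a})\ge\delta\,{\mathcal H}^{n-2}(\beta_{k,a})$, where $\delta>0$ is independent of $k$ and $a$. The sets $N_k:=\bigcup_aN_{k,a}$ therefore satisfy
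$$\sigma\Big(\limsup_{k\to\infty}N_k\Big)\ge\delta\,{\mathcal H}^{n-2}(\beta)>0.$$
If $b_k\in\beta_{k,a_k}$ and $(a_k,b_k)\to(a,b)$ along a subsequence, then $a$ attains the maximum in (\ref{10}), by the upper semicontinuity of $\hb_K$ and the choice of the $S_k$. Hence $\limsup N_k\subseteq N$. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{T3}.} We identify unit vectors with rays and replace normal vectors by their negatives, so that both belong to $C=[0,\infty)^3$. For $K\in ps(C)$, the function $g:=1/\rho_K$ is nondecreasing in each variable. By (\ref{1}), a vector $u\in\inn C$ is a normal vector over $x$ if and only if it can be scaled so that
\begin{equation}\label{11}
\langle u,\cdot\rangle\ge g\mbox{ on }C,\qquad\langle u,x\rangle=g(x).
\end{equation}

{\em The measure $\lambda$.} For $i\in\{1,2,3\}$, let $j<l$ be the other two indices. In the coordinates $s=u_j/(u_j+u_l)$, $y=u_i/(u_j+u_l)$, let $\lambda_i$ be the measure $y^{-1}\D s\,\D y$ on $\{0<y<s(1-s)\}$. Then $\lambda:=\lambda_1+\lambda_2+\lambda_3$ is absolutely continuous and boundary-infinite. For $0<\eps<1$, the set where $u_i>\eps\min\{u_j,u_l\}$ has $\lambda_i$-measure at most $\log(1/\eps)$. So every set of $\lambda$-measure greater than $3\log(1/\eps)$ contains a vector $u$ with
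\begin{equation}\label{12}
0<u_i\le\eps\min\{u_j,u_l\}\quad\mbox{for some }i.
\end{equation}

{\em The measure $\mu$.} For each $i$ we use on $V$ the coordinates $\theta=x_l/x_j$, $T=x_i/x_j$. The four points $(1,4^r,16^r)$, $r=1,\dots,4$, are called {\em initial}. For each $i$, their $\theta$-coordinates are distinct multiples of $4$ in $[4,2^{16}]$, and their $T$-coordinates are at most $2^{16}$. For each $i$, each integer $m\in[5,2^{16}]$ and each integer $k\ge40$, consider the points $x_k^\pm$ with coordinates $(\theta_k^\pm,2^k)$, where
$$\theta_k^-:=m-2^{-k},\qquad\theta_k^+:=m+1+2^{-k}.$$
These points and the initial ones are called {\em heavy}. We say that both points $x_{k+1}^\pm$ {\em follow} both points $x_k^\pm$ (for the same $i,m$), and that the points $x_{40}^\pm$ follow the initial points. If $x'$ follows $x$, then, in the coordinates belonging to $i$,
\begin{equation}\label{13}
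T'>T\quad\mbox{and}\quad T'/\theta'>T/\theta.
\end{equation}
Two heavy points are {\em neighbours} if one follows the other. A heavy point $x$ has only finitely many neighbours. So we can choose $\eps_x\in(0,1)$ such that $\eps_x|x_i'-x_i|<x_l-x_l'$ whenever $(i,j,l)$ is any permutation of $(1,2,3)$ and $x'$ is a neighbour of $x$ which, scaled so that $x_j'=x_j$, satisfies $x_l'<x_l$.

Give each heavy point $x$ the mass $1+3\log(1/\eps_x)$. For each $i,m,k$ as above, give the point with coordinates $(m+\frac12,2^k)$ the mass $k^{-2}$. Finally, add a boundary-infinite measure that vanishes on the three half-strips $\{5\le\theta\le2^{16}+1,\ T\ge1\}$. Such a measure exists, since the closure of each half-strip meets $\partial V$ only in a vertex. The sum $\mu$ is locally finite and boundary-infinite. Suppose that $\lambda(K,\cdot)=\mu$ on $V$.

\medskip
{\em Step 1: the heavy points.} Over each heavy point $x$ there is a normal vector satisfying (\ref{12}) with $\eps=\eps_x$. Fix one, and call the corresponding $i$ the {\em index} of $x$. By (\ref{11}) and the choice of $\eps_x$, if $x$ has index $i$ and $x'$ is a neighbour, then, for either order of the other indices $j,l$,
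\begin{equation}\label{14}
x_j'=x_j,\ x_l'<x_l\quad\Longrightarrow\quad g(x')<g(x).
\end{equation}
Two initial points have the same index $i$. We use the coordinates belonging to $i$ and relabel so that $i=3$, $\theta=x_2/x_1$, $T=x_3/x_1$. Choose $m$ such that $[m,m+1]$ lies strictly between the $\theta$-coordinates of these two points, and put $\gamma(\theta,T):=g(1,\theta,T)$.

Suppose that $x^-,x^+$ have index $3$, that $x'$ follows both, and that $\theta^-<\theta'<\theta^+$. Scaling to equal first coordinates, we get $g(x')<g(x^+)$ from (\ref{14}). If $x'$ had index $2$, then (\ref{13}) and (\ref{14}) would give the opposite inequality. Scaling to equal second coordinates, we get $g(x')<g(x^-)$, and index $1$ is excluded in the same way. By induction, all points $x_k^\pm$ have index $3$, and the sequences $\gamma(\theta_k^+,2^k)$ and $\gamma(\theta_k^-,2^k)/\theta_k^-$ are strictly decreasing.

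As functions of $\theta$, $\gamma$ is nondecreasing and $\gamma/\theta$ is nonincreasing. It follows that $G(\theta):=\lim_{T\to\infty}\gamma(\theta,T)$ is a finite concave function with
$$G(m+1)<\gamma(\theta_k^+,2^k)\le G(\theta_k^+),\qquad\frac{G(m)}{m}<\frac{\gamma(\theta_k^-,2^k)}{\theta_k^-}\le\frac{G(\theta_k^-)}{\theta_k^-}.$$
This has two consequences. First, by concavity, $G$ is strictly increasing and $G/\theta$ is strictly decreasing on $[m,m+1]$. So each chord $A+B\theta$ of $G$ over a subinterval has $A,B>0$. Second, $\gamma(\theta,2^k)\ge(1-2^{-k})G(\theta)$ for $\theta=m$ and $\theta=m+1$. For these two values we thus have, with a constant $c_0>0$,
\begin{equation}\label{15}
G(\theta)-\gamma(\theta,T)\le c_0/T\quad\mbox{for all }T>0.
\end{equation}

{\em Step 2: an interval on which $G$ is affine.} Put $\theta_*:=m+\frac12$. Over the atom at $(\theta_*,2^k)$ there is a normal vector with $u_3>0$, hence $\gamma(\theta_*,1)<G(\theta_*)$. Let $I$ be the component of the open set $\{\theta\in(m,m+1):\gamma(\theta,1)<G(\theta)\}$ that contains $\theta_*$. After enlarging $c_0$, (\ref{15}) holds at both endpoints of $I$.

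Suppose that $G$ is not affine on $I$. Then there are $[\theta_1,\theta_2]\subset I$ and a chord $A+B\theta$ that is smaller than $G$ somewhere in $(\theta_1,\theta_2)$ and is at least $G$ outside this interval. Put $u^0:=(A,B,0)$ and $\Sigma:=\{\theta_1\le\theta\le\theta_2,\ T\ge1\}$. The infimum of $\langle u^0,x\rangle/g(x)$ lies in $(0,1)$. The infimum over the directions outside $\Sigma$ is strictly larger, since $\gamma(\cdot,1)<G$ on $[\theta_1,\theta_2]$. As $A,B>0$, this strict inequality persists for all $u\in\inn C$ near $u^0$. So all these vectors are normal vectors over $\Sigma$, and $\lambda(K,\Sigma)=\infty$. But $\Sigma$ contains only finitely many heavy points, hence $\mu(\Sigma)<\infty$. This contradiction shows that $G(\theta)=A+B\theta$ on $I$, with $A,B>0$. By the concavity of $\gamma(\cdot,T)$, (\ref{15}) now holds on all of $I$.

\medskip
{\em Step 3: the contradiction.} Let $u\in\inn C$ be a normal vector over $(\theta_*,2^k)$, scaled as in (\ref{11}), and let $\ell(\theta):=(u_1-A)+(u_2-B)\theta$. From (\ref{11}) and (\ref{15}), with $T=\sqrt{c_0/u_3}$, we get
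$$\ell\ge-2\sqrt{c_0u_3}\ \mbox{ on }I,\qquad\ell(\theta_*)\le-2^ku_3.$$
Hence $u_3=O(4^{-k})$. Since $\ell$ is affine and $\theta_*$ is an interior point of $I$, also $|u_1-A|+|u_2-B|=O(\sqrt{u_3})$. For large $k$, the set of these normal vectors is therefore charged only by $\lambda_3$, and it lies in a region $\{|s-s_0|\le c_1\sqrt y,\ y\le c_14^{-k}\}$ with constants $s_0,c_1$. Its $\lambda$-measure is thus $O(2^{-k})$, whereas it should be $k^{-2}$. \hfill$\Box$

\medskip
We conclude with the example announced in the introduction. Let $n\ge3$ and $C=\{(x',x_n):x_n\ge\|x'\|\}$. Represent the rays of $\inn C$, and those of $\inn C^\circ$ after reflection in $\{x_n=0\}$, by points of the hyperboloid $\Hn$. Then $[u,v]=\cosh d(u,v)$, where $d$ is the hyperbolic distance. By (\ref{1}), any two pairs $(u,v),(u',v')\in\Gamma_K\cap(U\times V)$ satisfy
\begin{equation}\label{16}
d(u,v)+d(u',v')\le d(u,v')+d(u',v)+2\log2.
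\end{equation}
Let $z_k$, $k\ge0$, be the point with arc length parameter $R^k$ on a horocycle. If $R$ is large, the unit balls $B_k$ about these points are disjoint, and
$$d(z_j,z_0)+d(z_k,z_j)\ge d(z_k,z_0)+10\quad\mbox{for distinct }j,k\ge1.$$
Let $\nu_k$ be the normalized volume on $B_k$, and put $\lambda:=\sum_{k\ge1}\nu_k$. For $\mu=\lambda$, the convex hull of the hyperboloid is a solution. For $\mu=\lambda+\nu_0$ there is none. Otherwise, $\alpha_K^*$ would map a subset of positive measure of some $B_j$, $j\ge1$, into $B_0$. It would then have to map a point of some $B_k$ with $k\ge1$, $k\ne j$, into $B_j$, and the two resulting pairs violate (\ref{16}). Yet in both cases $\lambda$ and $\mu$ are infinite near the same single boundary point.

\end{document}
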